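\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\OC}{\mathcal{O}_C}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\length}{\operatorname{length}}

\title{\Large\bf $q$-derivatives and Liu's theorem on the integral Hodge filtration}
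\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tong Liu has shown that, over an unramified $p$-adic field, the integral Hodge filtration of a crystalline lattice can have torsion in degree $i$ only if $i$ exceeds some Hodge--Tate weight by a positive multiple of $p$. We deduce this from Kisin's construction of the Breuil--Kisin module by applying one $q$-derivative and taking one determinant. The proof uses no stacks, no prisms, no monodromy operator and no logarithm of the Galois action. It also bounds the length of the torsion.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ is a perfect field of characteristic $p>0$, $W=W(k)$ and $K=W[1/p]$. We fix a $G_K$-stable lattice $T$ in a crystalline representation $V$ of dimension $d$, and a uniformizer $\pi$ of $K$. Put $\fS=W[[x]]$ and $E=x-\pi$, and let $\fM$ be the Breuil--Kisin module of $T$. Frobenius identifies $\fN:=\varphi^*\fM$ with a submodule of $\fM[1/E]$ such that $\fN[1/E]=\fM[1/E]$. The Nygaard filtration is
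\[
\Fil^i\fN:=\fN\cap E^i\fM\qquad(i\in\Z),
\]
and its image in $\fM_{\dR}:=\fN/E\fN$ is the integral Hodge filtration $\Fil^\bullet_H\fM_{\dR}$. Inverting $p$ gives the Hodge filtration of $D_{\dR}(V)$, whose jumps $r_1,\dots,r_d$, listed with multiplicity, are the Hodge--Tate weights.\footnote{Our functors are covariant. For the contravariant convention, replace $T$ by its dual.} Torsion in $\gr^\bullet_H\fM_{\dR}$ obstructs the existence of a basis of $\fN$ adapted to the filtration, and such bases are central to the work of Gee--Liu--Savitt \cite{GLS}.

This note gives a short proof of the following theorem, which restricts the degrees where torsion can occur.

\begin{thm}[{Liu \cite[Thm.~1.1]{Liu}; see also \cite[Thm.~1.1]{Pham}}]\label{main}
If $(\gr^i_H\fM_{\dR})_{\tor}\neq0$, then $i=r_j+mp$ for some $j$ and some integer $m>0$.
\end{thm}

We prove it in a quantitative form. There is no restriction on $p$, on $\pi$ or on the weights.

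\begin{thm}\label{bound}
For every $i\in\Z$,
\[
\length_W(\gr^i_H\fM_{\dR})_{\tor}\ \le\ \sum_{j:\ r_j<i}v_p(i-r_j).
\]
\end{thm}

Theorem \ref{main} follows, since the sum vanishes unless some $i-r_j$ is a positive multiple of $p$.

The idea is as follows. Elements of $\fN$ are power series in $x$ with coefficients in $D_{\mathrm{cris}}(V)$. A suitable $\tau\in G_K$ acts on them by $x\mapsto qx$, so that
\[
\nabla=\frac{\tau-1}{(q-1)x}
\]
is the usual $q$-derivative. It is integral because its coordinates lie in two rings whose intersection is $A_{\inf}$. On leading Taylor coefficients at $x=\pi$ it acts by an explicit diagonal matrix, and the determinant of this matrix gives the bound.

\begin{remark}
Liu's theorem was motivated by a mod $p$ result of Gee--Kisin (see the history in \cite{BGK}). The earlier proofs rest on the integrality of a differential operator. Pham \cite{Pham}, like Gee--Kisin, obtains the operator from the prismatic $F$-gauge of $T$. Liu \cite[Lem.~2.3]{Liu} and Gao--Liu \cite{GL} write the monodromy operator as a normalized $\log\tau$ and estimate all the terms $(\tau-1)^n/n$ of this series. The simplification here is that the differential operator is never needed. The first term of the series already has computable eigenvalues, and they have the right valuations.
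\end{remark}

\begin{remark}
The closest earlier work is \cite{GL}, and several of our ingredients are known. Proposition \ref{det} is a variant of the eigenvalue argument of Gao--Liu. They bound the exponent and the number of generators of the torsion, and Theorem \ref{bound} could also be derived from their operator. A normalization of $\tau-1$ appears in their mod $p$ theory as a ``truncated operator'', together with an observation of Min--Wang identifying its reduction modulo $(E,p)$ with the mod $p$ Sen operator. The divisibility of $\tau-1$ by $(q-1)x$ goes back to Liu and Gee--Liu--Savitt (compare \cite[\S5]{GLS}), and we prove it in Subsection \ref{sec:int}. Flat base change of the Nygaard filtration is used in the same way in \cite{Liu}.
\end{remark}

\begin{remark}
Liu notes in \cite[\S1]{Liu} that \cite[Example 6.8]{GLS} gives a lattice with weights $\{0,p+1\}$ and with torsion in degree $p$. There the bound of Theorem \ref{bound} equals $1$, so it is attained.
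\end{remark}

\section{Proof of the main theorem}

We begin with the linear algebra, and then say to which lattices it is applied. Let $C$ be the completed algebraic closure of $K$, with $v_p(p)=1$.

\medskip
\noindent\textbf{Set up.} For $i\in\Z$ put
\[
H_i:=\{a\in K^d: a_j=0\text{ whenever }r_j>i\}.
\]
Suppose we are given $W$-lattices $L_i\subset H_i$ with $L_{i-1}\subset L_i$. Write $\OC L_i$ for the $\OC$-span of $L_i$ in $C^d$.

\medskip
\noindent\textbf{Hypothesis.} There is $c\in\OC$ with $\frac1{p-1}<v_p(c-1)<\infty$ such that, for all $i$, the matrix
\[
\Delta_i:=\diag\bigl([i-r_1],\dots,[i-r_d]\bigr),\qquad\text{where }[m]:=\frac{c^m-1}{c-1},
\]
maps $L_i$ into $\OC L_{i-1}$.

\begin{prop}\label{det}
Under this hypothesis, $\length_W(L_i/L_{i-1})_{\tor}\le\sum_{r_j<i}v_p(i-r_j)$.
\end{prop}

\begin{proof}
The torsion submodule is $L'/L_{i-1}$, where $L'=L_i\cap H_{i-1}$. Choose bases of $L'$ and $L_{i-1}$, which are both lattices in $H_{i-1}$. Let $P$ be the matrix of the inclusion $L_{i-1}\subset L'$, so that the length in question is $v_p(\det P)$. Let $Q$ be the matrix of $\Delta_i\colon\OC L'\to\OC L_{i-1}$, which has entries in $\OC$. Then $PQ$ represents the endomorphism $\Delta_i$ of $H_{i-1}\otimes_KC$. Hence
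\[
v_p(\det P)\le v_p(\det PQ)=\sum_{r_j<i}v_p\bigl([i-r_j]\bigr).
\]
Finally $v_p([m])=v_p(m)$ for $m\ge1$, because $v_p(\log z)=v_p(z-1)$ whenever $v_p(z-1)>\frac1{p-1}$.
\end{proof}

\subsection{The lattices of leading coefficients}\label{sec:lead}

Put $D:=D_{\mathrm{cris}}(V)=D_{\dR}(V)$. Choose a basis $e_1,\dots,e_d$ of $D$ such that each $\Fil^iD$ is spanned by the $e_j$ with $r_j\ge i$. As recalled below, Kisin's construction places $\fN$ inside $\bigoplus_jK[[E]]e_j$, and $n=\sum f_je_j\in\fN$ lies in $\Fil^i\fN$ exactly when $f_j\in E^{i-r_j}K[[E]]$ for all $j$. For such $n$ we put
\[
\ell_i(n):=\bigl(\text{coefficient of }E^{i-r_j}\text{ in }f_j\bigr)_j\in H_i,
\qquad\text{and}\qquad L_i:=\ell_i(\Fil^i\fN).
\]
Lemma \ref{hodge} shows that the $L_i$ are as in the set up, with $L_i/L_{i-1}\simeq\gr^i_H\fM_{\dR}$. Proposition \ref{hyp} verifies the hypothesis. Theorem \ref{bound} is then Proposition \ref{det}.

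\section{Computations in period rings}

\subsection{Preliminaries}

Let $A:=A_{\inf}=W(\OC^\flat)$, with its Frobenius $\varphi$ and Fontaine's map $\theta\colon A\to\OC$. Let $\pi^\flat=(\pi,\pi_1,\dots)$ be the system of $p$-power roots of $\pi$ used to define $\fM$. We embed $\fS$ in $A$ by the $W$-linear map $x\mapsto[\pi^\flat]$.

As $X^p-\pi$ is irreducible, we can fix $\tau\in G_K$ with $\tau(\pi_1)\ne\pi_1$. Then $\epsilon:=\tau(\pi^\flat)/\pi^\flat=(1,\zeta_p,\dots)$ is a system of primitive $p$-power roots of unity. Put
\[
q:=[\epsilon],\qquad\mu:=q-1,\qquad\omega:=\varphi^{-1}(\mu).
\]
Thus $\tau(x)=qx$ and $\tau(E)-E=\mu x$. We use four standard facts.

\begin{enumerate}[(P1)]
\item Both $E$ and $\mu/\omega$ generate $\ker\theta\subset A$, and $\theta(\omega)=\zeta_p-1$. In particular $\omega$ is a unit of $\BdR^+$, while $E$ and $\mu x$ are uniformizers.
\item We have $\mu A=\{a\in A:\theta(\varphi^n(a))=0\text{ for all }n\ge0\}$ \cite[Prop.~5.1.3]{Fontaine}. In particular $\mu A$ is $G_K$-stable.
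\item The ring $A$ is flat over $\fS$ \cite[Lem.~4.30]{BMS}.
\item Let $A_{\max}$ be the $p$-adic completion of $A[E/p]=A[x/p]$. The actions of $\varphi$ and $G_K$ extend continuously to $B:=A_{\max}[1/p]$, and $B$ embeds $G_K$-equivariantly in $\BdR^+$ \cite[\S III.2]{Colmez}.
\end{enumerate}

Let $R\subset B$ be the Tate algebra of series $\sum_{m\ge0}a_m(x/p)^m$ with $a_m\in K$ tending to $0$. Expanding in powers of $E$ gives $\fS\subset R\subset K[[E]]\subset\BdR^+$.

We work inside $V\otimes_{\Q_p}\BdR=D\otimes_K\BdR$. All we need to know about $\fM$ is how it compares with $T$ and with $D$.

\begin{thm}[Kisin]\label{kisin}
There is an $\fS$-linear embedding $\fM\subset V\otimes_{\Q_p}\BdR$ such that:
\begin{enumerate}[\rm(a)]
\item any $\fS$-basis of $\fM$ is an $A[1/\omega]$-basis of $T\otimes_{\Z_p}A[1/\omega]$;
\item any $\fS$-basis of $\fN\subset\fM[1/E]$ is an $R$-basis of $D\otimes_KR$.
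\end{enumerate}
\end{thm}

Part (a) holds for every finite free Breuil--Kisin module and its \'etale realization. It is \cite[Lem.~4.26]{BMS} with the Frobenius twist removed. Part (b) is built into the construction of $\fM$ from $D$ \cite[Lem.~1.2.6 and proof of Prop.~2.1.5]{Kisin}. It is stated, together with its compatibility with the embedding in (a), in \cite[\S2.3 and proof of Lem.~3.1.1]{LiuComp}, over a subring of $R$ (Breuil's ring $S[1/p]$). The last two references take $r_j\ge0$. The general case follows by a Tate twist, since $T\mapsto\fM$ is a tensor functor \cite[Thm.~4.4]{BMS}.

We write $A\fM$, $A\fN$, etc.\ for $A$-spans in $V\otimes\BdR$. We do not assume that they are Galois stable.

\subsection{Integrality of the $q$-derivative}\label{sec:int}

Define $\nabla:=(\tau-1)/(\mu x)$, both on $\BdR$ and on $V\otimes\BdR$. Since $\tau$ fixes $D$, we have $\nabla(\sum f_je_j)=\sum\nabla(f_j)e_j$.

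The next lemma is a version for $B$ of lemmas of Liu on $B_{\mathrm{cris}}^+$ (see \cite[\S3.1]{LiuComp} and \cite[\S3]{LiuBT}).

\begin{lemma}\label{cap}
Inside $\BdR$ we have $A[1/\mu x]\cap B=A$.
\end{lemma}

\begin{proof}
We can remove one factor of the denominator at a time, so it is enough to show that $A\cap\mu B=\mu A$ and $A\cap xB=xA$.

Every $\theta\circ\varphi^n$ is defined on $B$ and kills $\mu$. The first equality therefore follows from (P2).

For the second, note that $\sum p^n[a_n]\in A$ lies in $xA$ if and only if $\pi^\flat$ divides every $a_n$. Hence $A/xA$ is $p$-torsion free and $p$-adically complete. The map $A[1/p]\to(A/xA)[1/p]$ sends $A[x/p]$ into $A/xA$, so it extends to a ring map $B\to(A/xA)[1/p]$. This map kills $xB$, and its kernel on $A$ is $xA$.
\end{proof}

\begin{prop}\label{int}
We have $\nabla(\fN)\subset A\fN$.
\end{prop}

\begin{proof}
Let $n\in\fN$, and let $b_1,\dots,b_d\in\BdR$ be the coordinates of $\nabla n$ in a basis of $\fN$. Since $\mu$ is a unit multiple of $\omega E$ in $A$, Theorem \ref{kisin}(a) shows that this basis is an $A[1/\mu]$-basis of $T\otimes A[1/\mu]$. That module is $\tau$-stable, so $b_l\in A[1/\mu x]$.

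On the other hand $\nabla(R)\subset B$, because
\[
\nabla\Bigl(\sum_{m\ge0}a_m(x/p)^m\Bigr)=\frac1p\sum_{m\ge1}a_m(1+q+\dots+q^{m-1})(x/p)^{m-1}.
\]
By Theorem \ref{kisin}(b), $\nabla n$ then lies in $D\otimes_KB$, and our basis of $\fN$ is a $B$-basis of this module. So $b_l\in B$. Lemma \ref{cap} gives $b_l\in A$.
\end{proof}

\subsection{Identifying the Hodge filtration}

Since $V$ is de Rham, we have
\[
F^i:=E^i(V\otimes\BdR^+)=\bigoplus_jE^{i-r_j}\BdR^+\,e_j.
\]
By Theorem \ref{kisin}(a), a basis of $\fM$ is a $\BdR^+$-basis of $F^0$. Moreover $\fS[1/E]\cap\BdR^+=\fS$ and $A[1/E]\cap\BdR^+=A$, because $E$ generates the kernel of $\theta$ on both $\fS$ and $A$. Taking coordinates in a basis of $\fM$, we obtain
\begin{equation}\label{fil}
\fN\cap F^i=\Fil^i\fN,\qquad A\fN\cap F^i=A\fN\cap E^iA\fM=A\,\Fil^i\fN.
\end{equation}
The last equality holds by (P3), as flat base change commutes with finite intersections. The first is the description of $\Fil^i\fN$ used in Subsection \ref{sec:lead}.

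The map $\ell_i$ extends to the $\theta$-semilinear map
\[
\ell_i\colon F^i\to C^d,\qquad\sum f_je_j\mapsto\bigl(\theta(E^{r_j-i}f_j)\bigr)_j.
\]
Its kernel is $F^{i+1}$, and $\ell_i(Ey)=\ell_{i-1}(y)$ for $y\in F^{i-1}$.

\begin{lemma}\label{hodge}
Each $L_i$ is a lattice in $H_i$. We have $L_{i-1}\subset L_i$ and $L_i/L_{i-1}\simeq\gr^i_H\fM_{\dR}$.
\end{lemma}

\begin{proof}
As $\fS$ is noetherian and $\theta(\fS)=W$, the $W$-module $L_i\subset H_i$ is finitely generated. By Theorem \ref{kisin}(b), $\fN[1/p]$ is $E$-adically dense in $D\otimes_KK[[E]]$. So if $r_j\le i$, some element of $\fN[1/p]$ is congruent to $E^{i-r_j}e_j$ modulo $F^{i+1}$. A $p$-power multiple of it lies in $\Fil^i\fN$, and $\ell_i$ sends this to a nonzero multiple of the $j$th standard basis vector. Thus $L_i$ spans $H_i$.

Since $\Fil^i\fN\cap E\fN=E\,\Fil^{i-1}\fN$, we have
\[
\gr^i_H\fM_{\dR}=\Fil^i\fN\big/\bigl(\Fil^{i+1}\fN+E\,\Fil^{i-1}\fN\bigr).
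\]
The surjection $\ell_i\colon\Fil^i\fN\to L_i$ has kernel $\Fil^{i+1}\fN$ and maps $E\,\Fil^{i-1}\fN$ onto $L_{i-1}$. The remaining claims follow.
\end{proof}

\subsection{Identifying the matrix $\Delta_i$}

Put $\gamma:=\tau(E)/E=1+\mu x/E$ and $c:=\theta(\gamma)$. By (P1), $c-1$ is a unit of $\OC$ times $(\zeta_p-1)\pi$, so $v_p(c-1)=1+\frac1{p-1}$.

\begin{prop}\label{hyp}
With this $c$, we have $\Delta_i(L_i)\subset\OC L_{i-1}$ for all $i$.
\end{prop}

\begin{proof}
For $m\in\Z$, the operator $\nabla$ maps $E^m\BdR^+$ into $E^{m-1}\BdR^+$, since $\mu x$ is a uniformizer. For $a\in K$,
\[
\nabla(aE^m)=a\,\frac{\tau(E)^m-E^m}{\tau(E)-E}=a\,\frac{\gamma^m-1}{\gamma-1}\,E^{m-1}\equiv a\,[m]\,E^{m-1},
\]
where the congruence is in $E^{m-1}\BdR^+/E^m\BdR^+=C\cdot E^{m-1}$.

Let $n=\sum f_je_j\in\Fil^i\fN$ and $(a_j)=\ell_i(n)$, so that $f_j\in a_jE^{i-r_j}+E^{i-r_j+1}\BdR^+$. The two observations above give
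\[
\nabla n\in F^{i-1}\qquad\text{and}\qquad\ell_{i-1}(\nabla n)=\Delta_i\,\ell_i(n).
\]
By Proposition \ref{int} and \eqref{fil}, $\nabla n$ lies in $A\fN\cap F^{i-1}=A\,\Fil^{i-1}\fN$. Hence $\ell_{i-1}(\nabla n)\in\OC L_{i-1}$.
\end{proof}

This completes the proof of Theorems \ref{bound} and \ref{main}.

\section{Relation with the Sen operator}

This section is not used above. It shows how to recover the structure on which the proofs in \cite{GL} and \cite{Pham} are based.

The map $\ell_0$ identifies $V\otimes C$ with $C^d$. Under this identification $L_i$ is the image of $E^{-i}\Fil^i\fN$ in $\fM/E\fM$, that is, the $i$th step of the conjugate filtration. The $j$th coordinate line is a copy of $C(-r_j)$, so the Sen operator is $\Theta=\diag(-r_1,\dots,-r_d)$. As $1+(c-1)\Delta_i=\diag(c^{\,i-r_j})$, we get
\[
\Theta+i=\frac{c-1}{\log c}\sum_{m\ge1}\frac{(1-c)^{m-1}}{m}\,\Delta_i^m.
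\]
The factor in front is a unit, and the coefficients of the series lie in $\OC$ and tend to $0$. By Proposition \ref{hyp}, each $\Delta_i^m$ maps $\OC L_i$ into $\OC L_{i-1}$. Therefore
\[
(\Theta+i)(L_i)\subset\OC L_{i-1}\cap K^d=L_{i-1}.
\]
So $\Theta$ preserves the conjugate filtration and acts by $-i$ on its $i$th graded piece. This is the hypothesis of \cite[\S2]{Pham} and the ``$1$-degree shrinking'' of \cite{GL}. For unramified $K$ it is originally due to Bhatt--Lurie \cite{Bhatt}.

\end{document}
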